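\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}

\begin{document}

\title{Saari's homographic conjecture for the three-body problem\\
with arbitrary masses, dimension and exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $N$ bodies move under the potential $U=\sum m_im_j/r_{ij}^{\alpha}$, $\alpha>0$, and let $I$ be their moment of inertia. Saari's homographic conjecture asserts that the configurational measure $\mu=I^{\alpha/2}U$ stays constant only along homographic motions. For three bodies it was known in the plane for $\alpha=1$ and $\alpha=2$. We prove it for three arbitrary positive masses, in every dimension and for every real $\alpha>0$. In particular, it holds for the spatial three-body problem in Newton gravity.

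We continue the level curve of $\mu$ to a complex point where two mutual distances vanish. A non-homographic motion would produce a series solution of the reduced equations at this point, and the leading exponents show that there is none unless $\alpha=6$. That exponent is settled at a point at infinity. No computer algebra is used.
\end{abstract}

\section{Saari's homographic conjecture}

Consider positive masses $m_k$ at positions $q_k\in\mathbb{R}^d$, moving according to $m_k\ddot q_k=\partial U/\partial q_k$, where
\begin{equation}
U=\sum_{i<j}\frac{m_im_j}{r_{ij}^{\alpha}},\qquad r_{ij}=|q_i-q_j|,\qquad \alpha>0 .
\end{equation}
The moment of inertia and the configurational measure are
\begin{equation}
I=\Big(\sum_k m_k\Big)^{-1}\sum_{i<j}m_im_jr_{ij}^2,\qquad \mu=I^{\alpha/2}U .
\end{equation}
A motion is called homographic if the configuration stays similar to itself, that is, if all the ratios $r_{ij}/\sqrt I$ are constant. Such a motion has constant $\mu$. Saari conjectured the converse in 2005 \cite{SaariBook}. This extends his older conjecture that a Newtonian motion with constant $I$ is a relative equilibrium \cite{Saari1970}.

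Diacu, P\'erez-Chavela and Santoprete treated collinear motions \cite{DPS}. With Fujiwara, they proved the homographic conjecture for large sets of three-body initial conditions \cite{DFPS}. Fujiwara, Fukuda, Ozaki and Taniguchi proved it for three equal masses in the plane, first for $\alpha=2$ \cite{FFOT1} and then for $\alpha=1$ \cite{FFOT2}. They later extended both results to arbitrary masses in the plane \cite{FFOT3}, and this is the closest earlier work. The case of general $\alpha$ is raised as a problem at the end of \cite{FFOT2}.

The older conjecture was proved by McCord for three equal masses in the plane \cite{McCord}. Moeckel proved it, with computer assistance, for three arbitrary masses in the plane and then in $\mathbb{R}^d$ \cite{Moeckel1,Moeckel2}. Mitra and Cao have recently treated four equal masses in the plane \cite{MitraCao}. Two preprints of 2022 announce proofs of the two conjectures \cite{Claims}. We have not been able to verify them and do not use them; the later work \cite{MitraCao} takes even the four-body case of the older conjecture to be open.

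In this paper we settle the three-body case for all $\alpha>0$.

\begin{theorem}
Let $\alpha>0$, $d\ge1$ and $m_1,m_2,m_3>0$. A collision-free solution of the three-body problem in $\mathbb{R}^d$, defined on an open time interval, has constant $\mu$ if and only if it is homographic.
\end{theorem}

Let $E$ be the energy. For $\alpha\ne2$, the Lagrange--Jacobi identity $\ddot I=4E+(4-2\alpha)U$ shows that $\mu$ is constant whenever $I$ is. We therefore obtain Moeckel's theorem without a computer, and for other exponents as well.

\begin{corollary}
If $\alpha>0$ and $\alpha\neq2$, every three-body motion in $\mathbb{R}^d$ with constant moment of inertia has constant mutual distances.
\end{corollary}

In section \ref{sec:eq} we write the equations for the size and the shape in a form that does not depend on $d$. This is a version of Lagrange's reduction, as developed by Albouy and Chenciner \cite{AC}. In section \ref{sec:nec} we derive a necessary condition for a non-homographic motion with constant $\mu$. The plan of continuing such a condition to an unphysical shape and expanding it there comes from \cite{FFOT2,FFOT3}, and our main expansion point is the one used in \cite{FFOT3}. In the plane, the condition expresses the size in terms of the shape. In higher dimensions it is only a system of differential equations, and for irrational $\alpha$ the level curve of $\mu$ is not even algebraic. Section \ref{sec:series} overcomes these two difficulties. Its division into cases by transcendence degree is akin to the division by the dimension of the orbit closure in \cite{MitraCao}. The theorem is proved in section \ref{sec:proof}, and section \ref{sec:disc} contains discussions.

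\section{Equations of motion}
\label{sec:eq}

Nothing in this section requires $\mu$ to be constant. We rescale time so that $m_1+m_2+m_3=1$ and put $a=\alpha/2$. For $\{i,j,k\}=\{1,2,3\}$, let $w_k=m_im_j$ and $x_k=r_{ij}^2/I$. Then
\begin{equation}
\label{curve}
\sum w_kx_k=1,\qquad \sum w_kx_k^{-a}=\mu .
\end{equation}

Let $Q$ be the $2\times d$ matrix whose rows are the mass-weighted Jacobi vectors. In the centre of mass frame, $I=\tr QQ^T$ and the kinetic energy is $\frac12\tr\dot Q\dot Q^T$. There are pairwise independent vectors $f_k\in\mathbb{R}^2$ with $q_i-q_j=\pm f_k^TQ$, and Newton's equations read
$\ddot Q=-\alpha\sum w_k r_{ij}^{-\alpha-2}f_kf_k^TQ$.

Put $r=\sqrt I$ and $Q=ru$. A prime will denote $r^2\,d/dt$. We set
\begin{equation}
\sigma=r'/r,\qquad g=r^{2-\alpha},\qquad h=g'/g=(2-\alpha)\sigma,\qquad B=\tr u'u'^T .
\end{equation}
We have $\dot Q=(\sigma u+u')/r$ and $\ddot Q=(u''+(\sigma'-\sigma^2)u)/r^3$. Differentiating $\tr uu^T=1$ twice gives $\tr u''u^T=-B$. It follows that
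\begin{gather}
u''=-Pu,\qquad P=B+\alpha g\Big(\sum w_kx_k^{-a-1}f_kf_k^T-\mu\Big),\label{P}\\
\sigma'=\sigma^2+B-\alpha\mu g,\label{size}\\
\sigma^2+B-2\mu g=2Er^2 .\label{energy}
\end{gather}
Here and below, a scalar added to a matrix stands for a multiple of the identity.

To remove the rotations, let $\Psi$ be the $4\times d$ matrix with blocks $u$ and $u'$, and put
\[
G=\Psi\Psi^T=\begin{pmatrix}X&Z^T\\ Z&Y\end{pmatrix},\qquad X=uu^T,\quad Z=u'u^T,\quad Y=u'u'^T .
\]
By \eqref{P},
\begin{equation}
\label{Geq}
G'=MG+GM^T,\qquad M=\begin{pmatrix}0&1\\-P&0\end{pmatrix}.
\end{equation}
In blocks, $X'=Z+Z^T$, $Z'=Y-PX$ and $Y'=-PZ^T-ZP$.

For a vector $\bv=(v_1,v_2)$ we write
\[
[\bv]=\begin{pmatrix}v_1&v_2\\ v_2&-v_1\end{pmatrix},\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad \bv\wedge\bw=J\bv\cdot\bw .
\]
Then $[\bv][\bw]=\bv\cdot\bw-(\bv\wedge\bw)J$ and $J[\bv]=-[\bv]J=[J\bv]$. For complex vectors, the dot product and $|\bv|^2=\bv\cdot\bv$ are extended bilinearly. Define $\bb,\omega,\bd,p_0,\bp$ by
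\begin{equation}
\label{blocks}
X=\tfrac12(1+[\bb]),\quad Z=\tfrac14([\bb']+\omega J),\quad Y=\tfrac12(B+[\bd]),\quad P=p_0+[\bp].
\end{equation}

The vector $\bb$ is our shape variable. For a real configuration, $|\bb|\le1$. Write $f_kf_k^T=c_k(1-[\be_k])$, where $c_k>0$ and $\be_1,\be_2,\be_3$ are distinct unit vectors. Then
\begin{equation}
\label{xk}
x_k=c_k(1-\be_k\cdot\bb).
\end{equation}
The matrices $f_kf_k^T$ form a basis of the symmetric matrices, so \eqref{xk} is an affine bijection from the $\bb$-plane onto the plane $\sum w_kx_k=1$. From \eqref{P},
\begin{equation}
\label{n}
\bp=g\bn,\qquad \bn=-\alpha\sum w_kc_kx_k^{-a-1}\be_k=-2\frac{\partial\mu}{\partial\bb},\qquad p_0=B-\bp\cdot\bb .
\end{equation}
Equation \eqref{Geq} now becomes
\begin{equation}
\label{reduced}
\bb''=2(\bd-p_0\bb-\bp),\qquad \bd'=-p_0\bb'-\omega J\bp,\qquad \omega'=2\,\bp\wedge\bb,
\end{equation}
together with Saari's relation $B'=-\bp\cdot\bb'=2g\mu'$.

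The angular momentum is the constant antisymmetric matrix
\[
C=u^Tu'-u'^Tu=\Psi^T\Omega\Psi,\qquad \Omega=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\]
where $\Omega$ is a $4\times4$ matrix. For orthonormal $\xi,\eta\in\mathbb{R}^d$, the Cauchy--Schwarz inequality gives
\[
\xi^TC\eta\le(|u\xi|^2+|u\eta|^2)^{1/2}(|u'\xi|^2+|u'\eta|^2)^{1/2}\le\sqrt B .
\]
So $C$ has operator norm at most $\sqrt B$. The matrices $C$ and $\Omega G$ have the same nonzero eigenvalues. Hence there are real constants $\lambda_1,\lambda_2$ with
\begin{equation}
\label{spectrum}
\det(\zeta-\Omega G)=(\zeta^2+\lambda_1)(\zeta^2+\lambda_2),\qquad 0\le\lambda_1,\lambda_2\le B .
\end{equation}
The coefficient of $\zeta^2$ is $\tr XY-\tr Z^2$, which gives
\begin{equation}
\label{casimir}
8(\lambda_1+\lambda_2)=4B+4\,\bb\cdot\bd-|\bb'|^2+\omega^2 .
\end{equation}

\section{Necessary condition}
\label{sec:nec}

From now on we suppose that a non-homographic motion with constant $\mu$ exists. By Saari's relation $B$ is constant, and $B>0$ because the shape changes.

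On the triangle $x_1,x_2,x_3>0$, the function $\sum w_kx_k^{-a}$ has positive definite Hessian and tends to infinity at the boundary. Its minimum is $W^{1+a}$, where $W=w_1+w_2+w_3$, and is attained only at $x_1=x_2=x_3$. Therefore
\begin{equation}
\label{mubound}
\mu>W^{1+a},
\end{equation}
and \eqref{curve} defines a closed, connected, analytic curve with nonvanishing curvature. We call it the oval.

Let $K$ be the field generated over $\mathbb{C}$ by the six functions $x_k$ and $x_k^{-a}$ on the oval. Put $z=x_1$ and $\partial=d/dz$. Differentiating \eqref{curve} expresses $\partial x_2$ and $\partial x_3$ as elements of $K$, so $K$ is closed under $\partial$. We restrict the motion to a time interval on which
\[
y=z'
\]
does not vanish. All quantities are then analytic functions of $z$, and the prime equals $y\partial$.

Let $\bT=\partial\bb$. Since $\bn\cdot\bT=0$, we have $\bn=\gamma_0J\bT$ with $0\neq\gamma_0\in K$. Let $\ell(\bv)=-c_1\be_1\cdot\bv$, so that $\ell(\bT)=1$. We need three further elements of $K$:
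\begin{equation}
\kappa=\bT\wedge\partial\bT\ne0,\qquad \Delta=|\bT|^2-(\bT\wedge\bb)^2,\qquad \beta=\ell(J\bT)-(\bT\wedge\bb)\ell(\bb).
\end{equation}
With $\gamma=g\gamma_0$ we have
\[
\bp=\gamma J\bT,\qquad \bp\cdot\bb=\gamma\,\bT\wedge\bb,\qquad \gamma^2\Delta=|\bp|^2-(\bp\cdot\bb)^2 .
\]
Eliminating $\bd$ from \eqref{reduced} and using $\bb'=y\bT$, we get
\[
y''\bT+3yy'\partial\bT+y^3\partial^2\bT+4p_0y\bT-2(\bp\cdot\bb)'\bb+2\bp'=2\omega\gamma\bT .
\]
Apply first $\bT\wedge{}$ and then $\ell$ to this equation. Together with the last equation of \eqref{reduced}, this gives
\begin{gather}
3\kappa yy'+y^3\partial\kappa+\frac{(\gamma^2\Delta)'}{\gamma}=0,\label{N}\\
2\gamma\omega=y''+4By-2\gamma(\bT\wedge\bb)y+2(\gamma\beta)',\label{T}\\
\omega'=-2\gamma\,\bT\cdot\bb .\label{R}
\end{gather}
We shall see in Lemma \ref{lem:embed} that $\Delta\ne0$. Equation \eqref{N} can then be written as
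\begin{equation}
\label{N2}
y'=Ay^2+g\Big(A_1+A_2\frac hy\Big),
\end{equation}
where
\[
A=-\frac{\partial\kappa}{3\kappa},\qquad A_2=-\frac{2\gamma_0\Delta}{3\kappa}\neq0,\qquad A_1=\frac{A_2}{2}\,\frac{\partial(\gamma_0^2\Delta)}{\gamma_0^2\Delta}
\]
belong to $K$. Substituting $\bd=\frac12\bb''+p_0\bb+\bp$ in \eqref{casimir}, we also find
\begin{equation}
\label{C}
\omega^2\in K+Kg+Ky^2+Ky' .
\end{equation}

Finally, we claim that
\begin{equation}
\label{parabola}
\partial A+2A^2\ne0 .
\end{equation}
Otherwise $\partial^2(|\kappa|^{-2/3})=0$ on an arc of the oval. Since $\kappa$ is a constant multiple of $\partial^2x_2$, two integrations show that this arc lies on a parabola. By analyticity the whole oval would lie on the parabola, which is impossible.

All these conditions make sense in any field that contains $K$ and to which $\partial$ extends. A \emph{formal motion} in such a field consists of elements $y\neq0$, $g\ne0$, $\omega$ and real constants $B,\lambda_1,\lambda_2$ with the following properties. The prime means $y\partial$, we put $h=g'/g$, and $\bp$, $p_0$, $\bd$, $G$ are defined by \eqref{n}, the first equation of \eqref{reduced}, and \eqref{blocks}.
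\begin{enumerate}
\item[(a)] Equations \eqref{reduced} hold, and hence so does \eqref{Geq}.
\item[(b)] Condition \eqref{spectrum} holds, including the inequalities.
\item[(c)] Either $h=0$, or $\alpha\ne2$ and $\sigma=h/(2-\alpha)$ satisfies \eqref{size}.
\end{enumerate}
Every formal motion satisfies \eqref{N}--\eqref{C}. The given real motion is a formal motion in the field of germs
\[
L=K(y,g,h).
\]
Indeed, $L$ is closed under the prime by \eqref{N2} and \eqref{size}, and it contains $\omega$ by \eqref{T}.

\section{Series solutions of the necessary condition}
\label{sec:series}

We use Hahn series, that is, formal series with real exponents whose set of exponents is well ordered. The Hahn series over an algebraically closed field of characteristic zero form an algebraically closed field \cite{MacLane}. Let $H$ be the field of Hahn series in $z$ over $\mathbb{C}$, with the termwise derivation $\partial$.

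For $f\in H$, let $\ord f$ be the smallest exponent, with $\ord0=\infty$. We write $f=O(\phi)$, $f=o(\phi)$ and $f\asymp\phi$ when $\ord f\ge\ord\phi$, $\ord f>\ord\phi$ and $\ord f=\ord\phi$, respectively. If $f=O(1)$, its constant term is denoted by $f_*$.

The aim of this section is to produce a formal motion in $H$.

\subsection{A complex double collision}

\begin{lemma}
\label{lem:embed}
There is an embedding $K\to H$ which fixes $\mathbb{C}(z)$, commutes with $\partial$, and under which
\begin{equation}
\label{orders}
\bb=O(1),\quad \bT=O(1),\quad \kappa\asymp z^{a-1},\quad \gamma_0\asymp z^{-a-1},\quad \Delta\asymp1 .
\end{equation}
Moreover $\bT_*\ne0$, and $\bb_*$ is real with $|\bb_*|>1$.
\end{lemma}

\begin{proof}
We continue the oval analytically to $x_1=x_2=0$. Put $e^\eta=x_3/x_2$. Then \eqref{curve} is equivalent to
\[
x_2=\frac{1-w_1z}{w_2+w_3e^\eta},\qquad F(\eta)=\Phi(z),
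\]
where
\[
F(\eta)=(w_2+w_3e^\eta)^a(w_2+w_3e^{-a\eta}),\qquad \Phi(z)=(1-w_1z)^a(\mu-w_1z^{-a}).
\]
We have
\begin{equation}
\label{Fratio}
\frac{F}{dF/d\eta}=\frac{(w_2+w_3e^\eta)(w_2+w_3e^{-a\eta})}{aw_2w_3(e^\eta-e^{-a\eta})}.
\end{equation}
In particular, $F$ increases to infinity on $[0,\infty)$.

Let $z_0=\mu^{-1/(1+a)}$. By \eqref{mubound}, $z_0<1/W$ and
\[
\Phi(z_0)=(1/z_0-w_1)^{1+a}>(w_2+w_3)^{1+a}=F(0).
\]
So $F(\eta_0)=\Phi(z_0)$ for some $\eta_0>0$, and $(z_0,\eta_0)$ is a point of the oval.

Starting at this point, move $z$ along the arc $z_0e^{i\phi}$, $0\le\phi\le\pi/a$, and then along the ray $\arg z=\pi/a$ towards $0$. On the arc, the triangle inequality gives $|\Phi(z)|\ge\Phi(z_0)$. On the ray $z^{-a}$ is negative, so
\[
|\Phi(z)|\ge(1-w_1|z|)^a(\mu+w_1|z|^{-a})>\Phi(z_0),
\]
and $|\Phi(z)|\to\infty$ as $z\to0$.

We continue $\eta$ along this path by solving $d\eta=\dfrac{F}{dF/d\eta}\,d\log\Phi$. As long as the solution exists,
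\[
F(\operatorname{Re}\eta)\ge|F(\eta)|=|\Phi(z)|\ge F(\eta_0).
\]
Hence $w_2+w_3e^\eta\neq0$ and, by continuity, $\operatorname{Re}\eta\ge\eta_0$. On that half plane, \eqref{Fratio} is holomorphic and bounded. So $\eta$ continues along the whole path, and $\operatorname{Re}\eta\to\infty$. Consequently $x_2\to0$ and $x_3\to1/w_3$. Also $x_3^{-a}$ tends to a number $\xi_*$ with $|\xi_*|=w_3^a$. By \eqref{mubound}, $\mu-w_3\xi_*\ne0$.

Write $x_2=ze^{\Lambda}$, with $\Lambda$ continuous along the path and real at the start. Equations \eqref{curve} become
\[
w_1+w_2e^{-a\Lambda}=z^a(\mu-w_3x_3^{-a}),\qquad w_3x_3=1-w_1z-w_2ze^\Lambda .
\]
The right side of the first equation tends to $0$, so $\Lambda$ has a finite limit $\Lambda_*$. Regard $z$ and $z^a$ as independent variables. By the implicit function theorem, $\Lambda$ is a convergent power series in them. It equals $\Lambda_*$ when $z^a=0$, and its coefficient of $z^a$ is $(\mu-w_3\xi_*)/(aw_1)\ne0$. Thus
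\begin{equation}
\label{x2}
x_2=l_0z+l_1z^{1+a}(1+o(1)),\qquad l_0l_1\ne0 .
\end{equation}
Each generator of $K$ is now a power of $z$ times a convergent series in $z$ and $z^a$. A polynomial in the generators vanishes on the oval if and only if its continuation vanishes, that is, if and only if its series is zero. This defines the embedding.

The vector $\bb$ is an invertible affine function of $(z,x_2)$. So \eqref{x2} gives the assertions on $\bT$ and $\kappa$, and $\bb=O(1)$. By \eqref{xk}, $\bb_*$ is real and $\be_1\cdot\bb_*=\be_2\cdot\bb_*=1$, whence $|\bb_*|>1$.

By \eqref{n}, $z^{a+1}\bn=n_1\be_1+n_2\be_2+o(1)$ with $n_1n_2\ne0$. Hence $\gamma_0\asymp z^{-a-1}$. Finally,
\[
z^{2a+2}\gamma_0^2\Delta=z^{2a+2}\big(|\bn|^2-(\bn\cdot\bb)^2\big)=2n_1n_2(\be_1\cdot\be_2-1)+o(1),
\]
so $\Delta\asymp1$.
\end{proof}

From now on we regard $K$ as a subfield of $H$.

\subsection{Reduction to one variable}

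The size of the real motion need not be an algebraic function of its shape, so Lemma \ref{lem:embed} does not yet give expansions of $y$ and $g$. By a \emph{degree} on $L$ we mean the negative of a real-valued valuation that is trivial on $K$, with $\deg0=-\infty$.

\begin{lemma}
\label{lem:fast}
No degree on $L$ satisfies both $2\deg y>\max(\deg g,0)$ and $\deg y\ge\deg h$.
\end{lemma}

\begin{proof}
Suppose that one does. Put $m=\deg y$ and $j=\deg g<2m$. By (c), $\deg h'\le2m$, and by \eqref{N2}, $\deg y'\le2m$. Differentiating \eqref{N2}, we get
\begin{align*}
y''=(\partial A+2A^2)y^3+g\Big\{&(2Ay+h)\Big(A_1+A_2\frac hy\Big)+y\,\partial A_1+h\,\partial A_2\\
&+A_2\Big(\frac{h'}{y}-\frac{hy'}{y^2}\Big)\Big\}.
\end{align*}
The braces have degree at most $m$. So $\deg y''=3m$ by \eqref{parabola}. The other terms on the right of \eqref{T} have degree at most $\max(m,j+m)<3m$. Hence $\deg\omega=3m-j>m$. But \eqref{C} gives $\deg\omega\le m$.
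\end{proof}

\begin{proposition}
\label{prop:series}
There is a formal motion in $H$ for which one of the following holds.
\begin{enumerate}
\item[\rm(i)] $L$ is algebraic over $K$, and the formal motion is the image of the real motion under an embedding $L\to H$.
\item[\rm(ii)] $B=\lambda_1=\lambda_2=0$. If $\alpha=6$, then in addition $\sigma^2=2\mu g$.
\end{enumerate}
\end{proposition}

\begin{proof}
First, $y$ is algebraic over $K(g,h)$. Otherwise the degree in $y$ would contradict Lemma \ref{lem:fast}.

Suppose that $g$ is algebraic over $K$. If $h$ were transcendental over $K$, then $y=hg/\partial g$ with $g/\partial g\in K(g)$, and the degree in $h$ would contradict Lemma \ref{lem:fast}. So $L$ is algebraic over $K$, and the embedding of $K$ in $H$ extends to $L$. The extension commutes with $\partial$, because a derivation extends uniquely to an algebraic extension. This is (i).

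Suppose from now on that $g$ is transcendental over $K$. Then $h\ne0$ and $\alpha\ne2$.

\medskip
\emph{Step 1: expansion in $g$.}
Put $\varepsilon=\sigma^2+B-2\mu g$. By \eqref{energy}, $\varepsilon=2Eg^{1/(1-a)}$. The field $L$ is algebraic over $K(g,\varepsilon)$. Let $H_1$ be the field of Hahn series in $g^{-1}$ with coefficients in $H$.

If $\varepsilon$ is algebraic over $K(g)$, we extend the inclusion $K(g)\subset H_1$ to $L$. If not, then $E\ne0$ and $1/(1-a)$ is irrational. The monomials $g$ and $g^{1/(1-a)}$ are then algebraically independent over $H$. In that case we send $\varepsilon$ to the monomial $2Eg^{1/(1-a)}$ and extend to $L$.

In both cases $L\subset H_1$, and
\begin{equation}
\label{prime}
f'=y\,\partial f+h\,g\frac{\partial f}{\partial g}\qquad(f\in L),
\end{equation}
where the first $\partial$ acts on the coefficients of the series. Indeed, both sides are derivations, and they agree on $K(g)$ in the first case and on $K(g,\varepsilon)$ in the second.

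\medskip
\emph{Step 2: the leading powers.}
Let $\deg$ denote the highest exponent of $g$, and put $m=\deg y$ and $n=\deg h$. By \eqref{prime}, $\deg f'\le\deg f+\max(m,n)$. Equality holds if $n>m$ and $\deg f\ne0$. We claim that $m=n=\frac12$.

By Lemma \ref{lem:fast}, either $n>m$ or $m\le\frac12$. If $n<\frac12$, then $m\le\frac12$ in either case, and $\alpha\mu g$ is the only term of degree at least $1$ in \eqref{size}. This is impossible, so $n\ge\frac12$. It remains to exclude $n>m$.

Suppose $n>m$. In \eqref{N2}, the term $A_2gh/y$ has degree $1+n-m$, while $Ay^2$ and $gA_1$ have degrees at most $2m$ and $1$. If $m<\frac12$, then $A_2gh/y$ has larger degree than every other term of the equation. If $m>\frac12$, then $y'$ does. Hence $m=\frac12<n$, and
\[
\deg y'=\tfrac12+n,\qquad \deg y''=\tfrac12+2n .
\]
The other terms on the right of \eqref{T} have degree at most $1+n<\frac12+2n$. So $\deg\omega=2n-\frac12$. Then \eqref{C} gives $4n-1\le\frac12+n$, which contradicts $n>\frac12$. The claim follows.

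\medskip
\emph{Step 3: the leading terms.}
By \eqref{C}, $\deg\omega\le\frac12$. Let $y_0,\sigma_0,\omega_0\in H$ be the coefficients of $g^{1/2}$ in $y,\sigma,\omega$, so that $y_0\sigma_0\ne0$.

Give weight $0$ to $K$, weight $1$ to $y$, $\sigma$, $\omega$ and the prime, and weight $2$ to $g$, $B$, $\lambda_1$, $\lambda_2$. Then \eqref{size}, \eqref{reduced} and the coefficient identities in \eqref{spectrum} are homogeneous. Taking the highest power of $g$ in each of them, we see that $y_0g^{1/2}$, $\sigma_0g^{1/2}$, $\omega_0g^{1/2}$ and $g$ satisfy the same equations with $B=\lambda_1=\lambda_2=0$. They do so in the ring $H[g^{\pm1/2}]$, with the prime replaced by
\[
g^{1/2}\Big(y_0\partial+(2-\alpha)\sigma_0\,g\frac{\partial}{\partial g}\Big).
\]
It is therefore enough to find a nonzero $\hat g\in H$ with
\begin{equation}
\label{ghat}
\frac{z\,\partial\hat g}{\hat g}=\theta,\qquad\text{where } \theta=\frac{(2-\alpha)z\sigma_0}{y_0}.
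\end{equation}
For then the substitution $g^{1/2}\mapsto\hat g^{1/2}$ turns the above derivation into $y_0\hat g^{1/2}\partial$, and yields a formal motion in $H$.

Put $\varepsilon_0=\sigma_0^2-2\mu$. The leading part of \eqref{size} is $y_0\partial\sigma_0=a\varepsilon_0$, so $y_0\partial\varepsilon_0=\alpha\sigma_0\varepsilon_0$. If $\varepsilon_0\ne0$, then $\hat g=\varepsilon_0^{(2-\alpha)/\alpha}$ solves \eqref{ghat}.

If $\varepsilon_0=0$, then $\sigma_0$ is a nonzero constant. The leading part of \eqref{N2} is
\[
y_0\partial y_0+(1-a)\sigma_0y_0-Ay_0^2=A_1+A_2\theta/z .
\]
By \eqref{orders}, $A=O(1/z)$, $A_2\asymp z^{-2a}$, and the right side equals $(A_2/z)(\theta-a-1+o(1))$. Either $\theta=o(1)$, or $y_0=O(z)$. In the second case the left side is $O(z)$, so $\theta=a+1+o(1)$. In both cases $\theta=O(1)$ and $\theta_*$ is real. Thus
\[
\hat g=z^{\theta_*}\exp\int\frac{\theta-\theta_*}{z}\,dz
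\]
belongs to $H$ and solves \eqref{ghat}.

Finally, for $\alpha=6$ we have $\varepsilon^2g=4E^2$ in $L$. So $\deg\varepsilon<1$ and $\varepsilon_0=0$. This proves (ii).
\end{proof}

\section{Proof of the conjecture}
\label{sec:proof}

\subsection{Orders at the double collision}
\label{sec:orders}

Take the formal motion of Proposition \ref{prop:series}, and put
\[
\nu=y/z,\qquad s=\ord y,\qquad j=\ord g .
\]
Then $\ord\nu=s-1$ and $\ord\gamma=j-a-1$. Every nonzero $f\in H$ satisfies
\begin{equation}
\label{hopital}
f'=(\ord f+o(1))\,\nu f .
\end{equation}
We apply this rule to each of our equations. By \eqref{orders}, equation \eqref{N} divided by $\nu$ becomes
\begin{equation}
\label{No}
(3s+a-1+o(1))\,\kappa y^2+2(j-a-1+o(1))\,\gamma\Delta=0 .
\end{equation}
Equation \eqref{R} gives $\omega'=O(\gamma)$, hence $\omega=O(1)+O(\gamma/\nu)$. Since $\beta=O(1)$, equation \eqref{T} then gives
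\begin{equation}
\label{To}
(s(2s-1)+o(1))\,z\nu^3+4Bz\nu=O(\gamma)+O(\gamma^2/\nu)+O(\gamma\nu).
\end{equation}
If $j\ne0$, then $h=(j+o(1))\nu\ne0$. In that case $a\ne1$ and $\sigma=(\vartheta+o(1))\nu$, and \eqref{size} becomes
\begin{equation}
\label{So}
\big(\vartheta(s-1-\vartheta)+o(1)\big)\nu^2=B-\alpha\mu g,\qquad \vartheta=\frac{j}{2-2a}.
\end{equation}

The series $\kappa y^2$ and $\gamma\Delta$ have the same order exactly when $j=2s+2a$. By \eqref{No}, $j>2s+2a$ forces $3s=1-a$, while $j<2s+2a$ forces $j=a+1$. We distinguish three cases.

\medskip
\emph{Case 1: $j\ge2s+2a$.}
Here $\gamma=O(z^{a+1}\nu^2)$ and $g=o(\nu^2)$. If $s\le1$, then $1=O(\nu)$, so the right side of \eqref{To} is $O(z^{a+1}\nu^3)$. Therefore
\begin{equation}
\label{free}
s(2s-1)+4B/\nu^2=o(1)\qquad\text{if } s\le1 .
\end{equation}
In particular, $s<1$ implies $s\in\{0,\frac12\}$. So $s\ge0$ in any event. It follows that $j>0$ and $a\ne1$.

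If $j>2s+2a$, then $s=(1-a)/3<\frac12$. This forces $s=0$ and $a=1$, which has just been excluded. Hence $j=2s+2a$, and \eqref{So} gives
\[
\frac{B}{\nu^2}=-\frac{(s+a)(1+as)}{(1-a)^2}+o(1).
\]
The constant on the right is not zero, so $B\ne0$ and $s=1$. Now \eqref{free} gives $(1-a)^2=4(1+a)^2$, which is false for $a>0$.

\medskip
\emph{Case 2: $j<2s+2a$ and $s\ge1$.}
Here $j=a+1$, so $\gamma\asymp1$. Thus $P=O(1)$, and $P_*\ne0$ because $\bp_*=\gamma_*J\bT_*\ne0$.

Since $\nu=O(1)$, rule \eqref{hopital} shows that $f=O(1)$ implies $f'=o(1)$. Hence $y$, $y''$ and $(\gamma\beta)'$ are $o(1)$, and \eqref{T} gives $\omega=o(1)$. So $Z=o(1)$ and $Z'=o(1)$. The equation $Z'=Y-PX$ now shows that $Y=O(1)$ and $Y_*=P_*X_*$. As $Y_*$ is symmetric, $P_*$ commutes with $X_*$.

By Lemma \ref{lem:embed}, $X_*$ is real and symmetric, with eigenvalues
\[
\chi_1=\tfrac12(1+|\bb_*|)>1,\qquad \chi_2=\tfrac12(1-|\bb_*|)<0 .
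\]
So $P_*$ is diagonal in an eigenbasis of $X_*$, with entries $P_1,P_2$, say. Since $Z_*=0$, the constant term of \eqref{spectrum} reads
\[
\det(\zeta^2+P_*X_*^2)=(\zeta^2+\lambda_1)(\zeta^2+\lambda_2).
\]
After renumbering the $\lambda_i$, we have $P_i\chi_i^2=\lambda_i$. The inequalities in \eqref{spectrum} give
\[
0\le B=\tr Y_*=\frac{\lambda_1}{\chi_1}+\frac{\lambda_2}{\chi_2}\le\frac{B}{\chi_1}.
\]
Therefore $B=0$ and $\lambda_1=\lambda_2=0$. This means $P_*=0$, a contradiction.

\medskip
\emph{Case 3: $j<2s+2a$ and $s<1$.}
Again $j=a+1$ and $\gamma\asymp1$. Now $\nu$ has negative order, so the right side of \eqref{So} is $o(\nu^2)$. Hence
\[
s-1=\vartheta=\frac{a+1}{2-2a}.
\]
As $s<1$, we have $a>1$ and
\[
\ord(z\nu^2)=2s-1=\frac{2}{1-a}<0 .
\]
Thus $\nu=o(z\nu^3)$. The right side of \eqref{To} and the term $4Bz\nu$ are $O(\nu)$. It follows that $s(2s-1)=0$, so $s=0$ and $a=3$.

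\medskip
We have reached a contradiction unless
\begin{equation}
\label{exception}
\alpha=6,\qquad g\asymp z^4,\qquad \sigma\asymp z^{-1}.
\end{equation}

\subsection{The exponent $\alpha=6$}

Assume \eqref{exception}. Then $g$ is not constant and $\sigma^2+B-2\mu g\ne0$. So alternative (i) of Proposition \ref{prop:series} holds. We return to the real motion, for which $B>0$ and, by \eqref{energy},
\begin{equation}
\label{six}
(\sigma^2+B-2\mu g)^2\,g=4E^2\ne0 .
\end{equation}

Since $a=3$, the field $K=\mathbb{C}(x_1,x_2,x_3)$ is the function field of an algebraic curve, and so is its finite extension $L$. Choose a place of $L$ at which $z$ has a pole, and expand all elements of $L$ in Puiseux series in $1/z$. In this subsection the symbols $O$, $o$, $\asymp$ and the subscript $*$ refer to $z\to\infty$. With $\nu=y/z$ as before, $f\asymp z^\rho$ implies $f'=(\rho+o(1))\nu f$.

By the first equation of \eqref{curve}, $x_2$ or $x_3$ also has a pole. Exchanging the labels $2$ and $3$ if necessary, we assume that $x_2$ does. Then \eqref{curve} gives
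\[
x_2\asymp z,\qquad x_3=x_*+O(z^{-3}),\qquad x_*^3=w_3/\mu>0 .
\]
Consequently $\bb=O(z)$, $\bT\asymp1$ and $\kappa=O(z^{-5})$. By \eqref{n}, $\bn=n_3\be_3+O(z^{-4})$ with a constant $n_3\ne0$. So $\gamma_0\asymp1$ and, by \eqref{xk},
\[
\gamma_0^2\Delta=n_3^2\big(1-(1-x_*/c_3)^2\big)+o(1).
\]
Along the real motion, $w_3x_3^{-3}<\mu$ and $x_3\le2c_3$. Hence $0<|x_*|<2c_3$, and $\Delta\asymp1$.

Suppose that $g$ has a pole. Then $\sigma\asymp\nu$, and \eqref{six} gives $\nu^2\asymp g$. So $(\gamma^2\Delta)'/\gamma\asymp g\nu\asymp\nu^3$. The other two terms of \eqref{N} are $O(z^{-3}\nu^3)$, which is a contradiction.

Thus $g=O(1)$, and $P=O(1)$ by \eqref{P}. The matrix $G$ has a pole, because $\bb$ does. Write $G=z^\rho(G_0+o(1))$ with $\rho>0$ and $G_0\ne0$. Equation \eqref{Geq} shows that $\nu=O(1)$ and
\begin{equation}
\label{eigen}
\rho\nu_*G_0=M_*G_0+G_0M_*^T .
\end{equation}
In particular $\sigma=O(\nu)=O(1)$, so $g_*\ne0$ by \eqref{six}.

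It follows that $\sigma=o(\nu)=o(1)$ and $\sigma'=o(1)$. So \eqref{size} gives $B=\alpha\mu g_*$. Differentiating \eqref{size}, we obtain
\[
\sigma''=2\sigma\sigma'+4\alpha\mu g\sigma=(4B+o(1))\,\sigma .
\]
Since $g$ is not constant, $\sigma\asymp z^{-\rho_1}$ for some $\rho_1>0$. Hence also $\sigma''=(\rho_1^2\nu_*^2+o(1))\sigma$. Therefore $\rho_1^2\nu_*^2=4B>0$, and $\nu_*$ is real and nonzero.

On the other hand, \eqref{P} together with $w_3x_*^{-3}=\mu$ and $B=\alpha\mu g_*$ gives
\[
P_*=\frac{B}{x_*}f_3f_3^T .
\]
So the eigenvalues of $M_*$ are $0$, $0$ and $\pm\sqrt{-2c_3B/x_*}$. By \eqref{eigen}, the nonzero real number $\rho\nu_*$ is a sum of two such eigenvalues. This requires $x_*$ to be real and negative, which contradicts $x_*^3>0$.

Hence no non-homographic motion has constant $\mu$, and the theorem is proved.\qed

\section{Discussions}
\label{sec:disc}

Saari's homographic conjecture is now established for three bodies with any positive masses, in any dimension, and for any $\alpha>0$. The proof needs no symmetry among the masses. It never divides by the area of the triangle or by the angular momentum, so collinear, planar and higher-dimensional motions are treated together.

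Although the argument takes place at complex shapes, it relies on inequalities satisfied by the real motion. The bound \eqref{mubound} provides the path to the double collision and the nonzero coefficient $l_1$ in \eqref{x2}. The bound $0\le\lambda_i\le B$ excludes Case 2 of section \ref{sec:orders}, in which the formal motion tends to a complex rigid motion. An inequality between conserved quantities plays a comparable role in \cite{MitraCao}.

Two questions are left open. The conjecture has also been stated for $\alpha\le0$, where there are exceptions at $\alpha=-2$ and $\alpha=-4$ \cite{FFOT3}. For negative $\alpha$ the potential has no pole at a collision, and a different expansion point would be needed. For $N\ge4$, a level set of $\mu$ in the shape space is in general no longer a curve. The path of the shape is then not known in advance, and our argument does not apply as it stands.

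\end{document}
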